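# Noise Spectra and a.c. Currents Attainable in a Repulsive Tomonaga-Luttinger Liquid Wire

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finite-frequency transport through a clean wire between two reservoirs is studied for a repulsive interaction of arbitrary profile, strength and range. The set of all charge-wave scattering matrices that such a wire can have is found exactly, for any number of channels. Besides the usual requirements of causality, unitarity and reciprocity, two inequalities are necessary and sufficient. For one channel, one of them reads $\arg t+\arccos|t|\le\omega L/v$ up to the first zero of the transmission amplitude $t$. The result gives a complete description of the noise spectra attainable in long wires, and sharp bounds on the noise and the a.c. current at a given length.

---

A clean quantum wire between two reservoirs is commonly described as a Tomonaga-Luttinger liquid whose interaction is switched off in the leads [1–3]. Its d.c. conductance carries no trace of the interaction, so one has to look at finite frequencies. Ponomarenko [4] calculated the current noise and the a.c. currents for a local interaction of constant strength, and proposed their oscillations with frequency as a test of the model. Later work treated the coupling to a gate [5], the long-range Coulomb interaction [6] and arbitrary local profiles at low frequency [7]. Safi [8] expressed the a.c. conductance for any finite-range interaction through a scattering matrix of charge waves. Cabart et al. [9] used passivity to constrain such amplitudes in edge channels. For a local interaction of unrestricted sign, the possible responses follow from Krein's theory of strings [10]. As far as I know, it has not been determined which signals are compatible with the one reliably known property of the interaction in a device, that it is repulsive.

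This paper answers that question. Instead of calculating the signals for a chosen interaction, I describe all of them at once. The step profile and the locality assumed in Ref. [4] are both dropped, and two restrictions remain:

i) the dispersion is linear and there is no electron backscattering, in the wire or at its joints with the leads;

ii) the interaction is confined to a wire of length $L$, and its energy is a nonnegative quadratic form of the densities.

The electrostatic energy has this sign for any arrangement of gates and dielectrics. That a positive perturbation shifts scattering phases in one direction is an old principle [11]. The main new point is a converse, namely that every response obeying the appropriate inequalities comes from a repulsive interaction. Its proof adapts the work of Li and Sze [12] on higher-rank numerical ranges.

Let the wire have $N$ channels with Fermi velocities $v_a$. I measure the coordinate in each channel by the free flight time, so that the interacting part of channel $a$ is the interval $[0,\tau_a]$ with $\tau_a=L/v_a$. The scalar product in $L^2$ of these $N$ intervals is $\langle\cdot,\cdot\rangle$, and $H^1$ is the space of functions with square-integrable derivative. With suitably normalized fields the Lagrangian is

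$$
\mathcal L=\frac12\sum_a\int dx\,\big[(\partial_t\phi_a)^2-(\partial_x\phi_a)^2\big]-\frac12\langle\partial_x\phi,U\partial_x\phi\rangle , \tag{1}
$$

where $U\ge0$ is a real symmetric operator. The charge mode of Ref. [4] has $N=1$ and $U=u^2-1$. At frequency $\omega$ the current $j=-\partial_t\phi$ and the potential $\mu=(1+U)\partial_x\phi$ obey

$$
\mu'=i\omega j,\qquad j'=i\omega M\mu,\qquad M=(1+U)^{-1}. \tag{2}
$$

I admit every real symmetric $M$ with $0\le M\le1$. This includes the limit in which some density patterns cost infinite energy.

Collect the end values $(j_a(0),j_a(\tau_a))$ into a $2N$-vector $J$, and $(\mu_a(0),-\mu_a(\tau_a))$ into a vector $f$. The incoming and outgoing waves in the leads are $(J+f)/2$ and $(J-f)/2$. The admittance $Y$ and the scattering matrix $S$ are therefore related by

$$
J=Yf,\qquad S=(Y-1)(Y+1)^{-1},\qquad Y=-i\omega\,m(\lambda),\qquad\lambda=\omega^2, \tag{3}
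$$

where the third relation defines $m$. The free wire, $M=1$, is marked by the index $0$. It has $S_0=\bigoplus_ae^{i\omega\tau_a}\sigma_x$.

The conductivity between the contacts, in units of its d.c. value, is $1+S$. For one channel let $r_L,r_R$ be the diagonal elements of $S$ and $t$ the off-diagonal one. The noise $P$ at the left contact follows from the fluctuation-dissipation theorem. Together with the current amplitudes produced by driving the left lead, it is given as in Ref. [4] by

$$
F(\omega)\equiv\frac{P}{P_0}=1+\operatorname{Re}r_L,\qquad \frac{J_R}{J_0}=|t|,\qquad \frac{J_L}{J_0}=|1+r_L|, \tag{4}
$$

where $P_0$ and $J_0$ are the free values. A uniform field $E$ in the wire adds the particular solution $j=iE/\omega$, so its effect is also fixed by $S$.

Let $D$ be the inverse of $-\partial_x^2$ with zero end values, and let $Bf$ be the linear function with the end data $f$. Eq. (2) gives $\mu=Bf+\lambda DM\mu$. Integrating $j'$ against a linear function by parts, one finds

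$$
m=m_\infty+B^TM(1-\lambda DM)^{-1}B,\qquad m_\infty=-\bigoplus_a\frac1{\lambda\tau_a}\begin{pmatrix}1&1\\1&1\end{pmatrix}. \tag{5}
$$

This shows that admitting infinite repulsion is harmless. Given $M$, take $U=(1-M)(M+\epsilon)^{-1}$ and project it onto finitely many Fourier modes. This gives bounded smooth kernels $U_n\ge0$ with $M_n\to M$ strongly. Since $D$ is compact, $DM_n\to DM$ in norm. Hence $S_n\to S$ at all frequencies outside a discrete set.

The main result is the following.

*A $2N\times2N$ matrix function $S(\omega)$ is the scattering matrix of the wire for some $0\le M\le1$ if and only if it satisfies three conditions.*

*(a) $S$ is analytic and contractive in the upper half plane, continuous up to the real axis and unitary on it. Also $S^T=S$, $S(-\bar\omega)=\overline{S(\omega)}$ and $S(0)=S_0(0)$.*

*(b) For every $s>0$, in the sense of real symmetric matrices,*

$$
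S(is)\le S_0(is). \tag{6}
$$

*(c) For every $\omega>0$,*

$$
\arg\det S_0-\arg\det S\ \ge\ \sum_{p=1}^{2N}\alpha_p , \tag{7}
$$

*where $e^{-i\alpha_p}$, $0\le\alpha_p<2\pi$, are the eigenvalues of $SS_0^{-1}$. The left side is continued from its value $0$ at $\omega=0$.*

To prove this, I first describe a wire by its modes. Call a *mode system* a finite or infinite family of real functions $e_i\in H^1$ and numbers $0\le\lambda_1\le\lambda_2\le\dots$ with the following properties. The $\lambda_i$ have no finite accumulation point, exactly $N$ of them vanish, and

$$
\langle e_i,e_k\rangle=\delta_{ik},\qquad \Big\|\sum_ic_ie_i'\Big\|^2\le\sum_i\lambda_ic_i^2 \tag{8}
$$

for all finite sums. The first $N$ functions then span the functions that are constant in each channel. By (8), the operator

$$
M=\sum_{i>N}\frac{e_i'\,\langle e_i',\cdot\rangle}{\lambda_i} \tag{9}
$$

lies between $0$ and $1$.

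Every $M$ arises in this way. Let $R$ be the compact injective operator that gives the primitive with zero mean in each channel. Take for $e_i$, $i>N$, the eigenfunctions of $RMR^T$ with nonzero eigenvalues $1/\lambda_i$. The vectors $w_i=\lambda_i^{1/2}M^{1/2}R^Te_i$ form an orthonormal basis of $(\ker M)^\perp$, and $e_i'=\lambda_i^{1/2}M^{1/2}w_i$. This gives (8) and (9).

Let $b_i$ be the vector of end values of $e_i$. By (2) and (9), $j$ is a series in the $e_i$ that converges in $H^1$, with $\lambda_i\langle e_i,j\rangle=i\omega\langle e_i',\mu\rangle$. Integration by parts gives $\langle e_i',\mu\rangle=-b_i\cdot f-i\omega\langle e_i,j\rangle$. Solving for $\langle e_i,j\rangle$ yields

$$
m(\lambda)=\sum_i\frac{b_ib_i^T}{\lambda_i-\lambda}. \tag{10}
$$

The series converges because $M$ is bounded and, for $i>N$, the end values of $e_i$ are bounded linear functionals of $e_i'$. Condition (a) follows from (3) and (10).

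Conversely, suppose that $S$ satisfies (a) and (b). Then $1-S(is)$ is invertible, and $Y=(1+S)(1-S)^{-1}$ is a meromorphic, lossless, reciprocal, positive-real matrix. By Foster's theorem [13], its $m$ is a series (10) with real $b_i$, plus a nonnegative constant matrix. Since $S=1-2(1+Y)^{-1}$, inequality (6) is equivalent to $m(-s^2)\le m_0(-s^2)$. The right side tends to zero as $s\to\infty$, so the constant is absent. The value of $S(0)$ shows that the residue at $\lambda=0$ has rank $N$. The task is thus to decide when given data $(\lambda_i,b_i)$ belong to a mode system.

It is convenient to turn (b) and (c) into a single counting rule. Let $n(\lambda)$ be the number of poles of $m$ below $\lambda$, each counted with the rank of its residue. Let $\operatorname{pos}$ denote the number of positive eigenvalues of a symmetric matrix. I claim that (b) and (c) together are equivalent to

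$$
\operatorname{pos}\,[m(\lambda)-m_0(\lambda)]\le n_0(\lambda)-n(\lambda) \tag{11}
$$

for all real $\lambda$ outside a discrete set containing the poles. For $\lambda<0$ this is (b).

For $\lambda>0$ put $X=\omega m$, so that $S=-(1+iX)(1-iX)^{-1}$. At a pole, $\operatorname{tr}\arctan X$ drops by $\pi$ times the rank of the residue. The left side of (7) is therefore

$$
2\operatorname{tr}(\arctan X_0-\arctan X)+2\pi(n_0-n).
$$

To find the right side, put $X_y=X_0+y(X-X_0)$ for $0<y\le1$. The corresponding matrices $S_y$ satisfy

$$
S_yS_0^{-1}-1=2iy\,(1-iX_y)^{-1}(X-X_0)(1+iX_0)^{-1}.
$$

The rank of this matrix does not depend on $y$, so $\sum\alpha_p$ is continuous in $y$. By taking determinants, $\sum\alpha_p-2\operatorname{tr}(\arctan X_0-\arctan X_y)$ is a multiple of $2\pi$, and hence it is constant. As $y\to0$, the matrix above divided by $2iy$ tends to a Hermitian matrix congruent to $X-X_0$. Exactly $\operatorname{pos}(X-X_0)$ of the $\alpha_p$ then tend to $2\pi$, and the others tend to $0$. Thus

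$$
\sum_p\alpha_p=2\operatorname{tr}(\arctan X_0-\arctan X)+2\pi\operatorname{pos}(m-m_0),
$$

and (7) is (11). Conditions (6) and (7) extend to the excluded points by continuity, since $\sum\alpha_p$ is lower semicontinuous.

Rule (11) has a geometric meaning. Keep the first $k$ terms of (10), call their sum $m_k$, and let $n_k$ be the number of their $\lambda_i$ below $\lambda$. On pairs $z=(c,j)\in\mathbb R^k\oplus H^1$ define two quadratic forms and a linear map,

$$
G=|c|^2-\|j\|^2,\qquad H=\sum_{i\le k}\lambda_ic_i^2-\|j'\|^2,\qquad Cz=\sum_{i\le k}c_ib_i-J(j), \tag{12}
$$

where $J(j)$ is the vector of end values of $j$. Away from the $\lambda_i$ and the free eigenvalues, the form $q=H-\lambda G$ is nondegenerate and has $\kappa=k-n_k+n_0$ positive squares. I claim that the largest dimension of a subspace of $\ker C$ on which $q\ge0$ is

$$
d_k(\lambda)=k-n_k+n_0-\operatorname{pos}(m_k-m_0). \tag{13}
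$$

Indeed, define $z_f$ by $q(z_f,z)=f\cdot Cz$ for all $z$. Expanding its second component in the free modes gives $q(z_f,z_f)=f\cdot(m_k-m_0)f$. Since $C$ is onto, the $z_f$ form a $2N$-dimensional space, and $\ker C$ is its $q$-orthogonal complement. Split that space into mutually orthogonal positive, negative and null parts $Z_+,Z_-,Z_0$. The complement of $Z_+\oplus Z_-$ is nondegenerate, has $\kappa'=\kappa-\operatorname{pos}(m_k-m_0)$ positive squares, and contains $\ker C$ and $Z_0$.

In such a space every nonnegative subspace has dimension at most $\kappa'$ and lies in one of dimension exactly $\kappa'$ [14]. Extend $Z_0$ in this way. By the Cauchy-Schwarz inequality the extension is orthogonal to $Z_0$, so it lies in $\ker C$. This proves (13).

The necessity of the conditions now follows. For a mode system, the pairs $(c,\sum c_ie_i)$ form a $k$-dimensional subspace of $\ker C$ on which $G=0$ and $H\ge0$. Hence $d_k\ge k$, which means $\operatorname{pos}(m_k-m_0)\le n_0-n_k$. For large $k$ one has $n_k\ge n$, and the number of positive eigenvalues cannot increase in the limit $m_k\to m$. This gives (11).

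For sufficiency I need one algebraic fact.

*Let $G,H$ be quadratic forms on a finite-dimensional real space. Suppose that $G\cos\xi+H\sin\xi$ has at least $k$ positive eigenvalues for each $\xi\in[0,\pi]$. Then there is a $k$-dimensional subspace on which $G=0$ and $H\ge0$.*

Li and Sze [12] showed that two Hermitian forms vanish on a common $k$-dimensional complex subspace exactly when all their real combinations have $k$ nonnegative eigenvalues. A physical interaction must be real, so I prove the real one-sided version, following their use of a canonical form.

The hypothesis survives small changes of $G$ and $H$. The conclusion survives limits, because the set of $k$-dimensional subspaces is compact. One may therefore assume that $G$ is invertible and $G^{-1}H$ has simple eigenvalues. The space then splits, orthogonally for both forms, into lines for the real eigenvalues and planes for the complex conjugate pairs.

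On a plane $G$ is indefinite, since otherwise the eigenvalues would be real. The determinant of $H-\lambda G$ has no real zero, so it is always negative. Each plane thus contributes one positive eigenvalue for every $\xi$. Choose a basis $z_1,z_2$ of $G$-null vectors with $G(z_1,z_2)=1$. At $\lambda=H(z_1,z_2)$ the determinant equals $H(z_1)H(z_2)$, so one of these vectors has $H>0$. Select it.

If there are at least $k$ planes, the proof is finished. Otherwise let their number be $k-l$. Normalize the vectors on the lines so that either $G=1$, $H=h_i$, or $G=-1$, $H=-\tilde h_i$. Order them as $h_1\ge h_2\ge\dots$ and $\tilde h_1\le\tilde h_2\le\dots$. The hypothesis at $\xi=0,\pi$ gives at least $l$ lines of each kind. At the other angles it gives

$$
\#\{i:h_i>\lambda\}+\#\{i:\tilde h_i<\lambda\}\ge l\qquad\text{for all real }\lambda .
$$

If $h_i\le\tilde h_{l+1-i}$ for some $i\le l$, the choice $\lambda=h_i$ would make the left side at most $(i-1)+(l-i)<l$. So $h_i>\tilde h_{l+1-i}$, and the sum of the two corresponding vectors has $G=0$ and $H>0$. These $l$ sums and the $k-l$ selected vectors are orthogonal for both forms. They span the required subspace.

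Now let $S$ satisfy (a)–(c). Write its $m$ in the form (10), with linearly independent $b_i$ at each pole. The matrix $m_k-m$ has at most $n-n_k$ positive eigenvalues. With (11) this gives $\operatorname{pos}(m_k-m_0)\le n_0-n_k$, that is, $d_k\ge k$. Put

$$
H_\epsilon=H+\epsilon\,(|c|^2+\|j\|^2),\qquad \epsilon>0 .
$$

For every real $\lambda$, the form $H_\epsilon-\lambda G$ is positive definite on some $k$-dimensional subspace of $\ker C$. At an excluded $\lambda$ one uses the subspace belonging to an allowed point within $\epsilon/2$ of it. The same is true of $-G$, as one sees by taking $c=0$ and functions $j$ that vanish at the ends. It is also true of $G$, because any end values can be carried by functions of arbitrarily small norm.

So $G\cos\xi+H_\epsilon\sin\xi$ is positive definite on a $k$-dimensional subspace of $\ker C$ for each $\xi\in[0,\pi]$. Each such subspace also serves for nearby angles, so finitely many suffice. Applying the algebraic fact in their span gives a $k$-dimensional subspace of $\ker C$ with $G=0$ and $H_\epsilon\ge0$.

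On this subspace $c=0$ implies $j=0$, so it is the graph of a map $c\mapsto\sum c_ie_i$. The $e_i$ are orthonormal because $G=0$. They have the end values $b_i$ because $Cz=0$. Finally, $H_\epsilon\ge0$ gives

$$
\Big\|\sum_{i\le k} c_ie_i'\Big\|^2\le\sum_{i\le k}(\lambda_i+2\epsilon)c_i^2 .
$$

Let $\epsilon\to0$, and let $k\to\infty$ if the series (10) is infinite. Each $e_i$ stays bounded in $H^1$. Along a diagonal subsequence, each therefore converges uniformly and weakly in $H^1$. The limits keep their orthonormality and end values, and they satisfy (8). They form a mode system with the prescribed $(\lambda_i,b_i)$, so the operator (9) has exactly the given scattering matrix. This completes the proof.

From here on I take one channel and write $\tau=L/v$ and $\theta=\omega\tau$. Define a continuous phase $\eta$ by $\det S=-e^{2i\eta}$ and $\eta(0)=0$. Symmetry and unitarity make $e^{-i\eta}t$ real, so that

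$$
t=e^{i\eta}\cos\gamma,\qquad 0\le\gamma\le\pi .
$$

The matrix $V=e^{-i\eta}S\sigma_x$ lies in $SU(2)$ and has trace $2\cos\gamma$. The eigenvalues of $SS_0^{-1}$ are therefore $e^{i(\eta-\theta\pm\gamma)}$. Condition (7) says that the integer parts of $(\theta-\eta\pm\gamma)/2\pi$ have a nonnegative sum. Since $\gamma\le\pi$, this holds exactly when $\theta-\eta\ge\gamma$. Conditions (c) and (b) thus become

$$
\eta(\omega)+\gamma(\omega)\le\omega L/v, \tag{14}
$$

$$
r_L(is)\le0,\qquad r_R(is)\le0,\qquad \big[t(is)-e^{-s\tau}\big]^2\le r_L(is)\,r_R(is). \tag{15}
$$

Up to the first zero of $t$, Eq. (14) reads $\arg t+\arccos|t|\le\omega L/v$. Any loss of transmitted amplitude must be accompanied by a definite advance of its phase. Apart from (a), (14) and (15), repulsion imposes no restriction on the signals.

Consider first what this means for the noise alone. A measurement has a finite resolution, so I compare spectra by their integrals against arbitrary integrable weights.

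*In this sense, a function $F(\omega)$ is a limit of noise factors of repulsive wires of unrestricted length if and only if two conditions hold. First, $F=1+\operatorname{Re}r$ for a function $r$ analytic in the upper half plane, with $|r|\le1$ and $r(-\bar\omega)=\overline{r(\omega)}$. Second,*

$$
\int_0^\infty\frac{F(\omega)-1}{\omega^2+s^2}\,d\omega\le0\qquad\text{for all }s>0. \tag{16}
$$

The Schwarz formula determines $r$ from $F$, so both conditions involve only the measured spectrum. By the Poisson formula, (16) means $r(is)\le0$. Analytic functions bounded by one form a normal family, and they converge in the half plane exactly when their boundary values converge in the above sense. Necessity therefore follows from (a) and (15).

For sufficiency, the positive-real function $(1+r)/(1-r)$ has the representation $-i\omega g(\omega^2)$ [13], with

$$
g(\lambda)=\int_0^\infty \frac{d\rho(\lambda')}{\lambda'-\lambda},\qquad d\rho\ge0,\qquad s\,g(-s^2)\le1 .
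$$

The last inequality is (16). It excludes a constant term in $g$ and an atom of $\rho$ at zero. Cut off $\rho$, move the weight of each small interval to its right end, and multiply by $1-\epsilon$. This approximates $g$ by finite sums. It is thus enough to treat a sum of $k$ terms with positive poles and $s\,g(-s^2)\le1-\epsilon$.

I show that $m=m_\infty+\operatorname{diag}(g,0)$ satisfies (11) for large $\tau$. The matrix $m_0-m_\infty$ has eigenvectors $(1,\pm1)$ and eigenvalues

$$
p_\pm(\lambda)=\frac4\tau\sum_\nu\frac1{(\pi\nu/\tau)^2-\lambda},
$$

where $\nu$ runs over the positive even integers for $p_+$ and the positive odd integers for $p_-$. For $\lambda<(\pi/\tau)^2$ one has $p_-\ge p_+$. There are three ranges to check.

For $\lambda=-s^2$, one has $s\,p_+=\coth y-1/y$ with $y=s\tau/2$. This exceeds $1-\epsilon$ for $y$ above some $y_0$. For $y\le y_0$, $p_+$ is at least a constant times $\tau$, which exceeds $g(0)$ for large $\tau$. Hence $g\le p_+$ and $m\le m_0$.

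For $0<\theta<2\pi$ and large $\tau$, one has $n=1$ and $g\le2g(0)<\tau/6\le p_+$. So $\operatorname{pos}(m-m_0)$ vanishes for $\theta<\pi$, where $n_0=1$. It is at most one for $\pi<\theta<2\pi$, where $n_0=2$.

For $\theta>2\pi$, one has $n_0-n\ge2$. Below the first pole of $g$ this holds because $n=1$ and $n_0\ge3$. Above it, $n\le k+1$, while $n_0\ge k+3$ for large $\tau$.

By the main result $m$ belongs to a repulsive wire. As $\tau\to\infty$, $m_\infty$ vanishes and $r_L\to r$ in the upper half plane, which proves the statement. Periodic modulation of the noise is therefore a property of particular interactions. What repulsion itself forces is the suppression (16) of every Lorentzian average.

At a fixed length and $0<\theta<\pi$, the attainable values at one frequency can be listed explicitly. Here $1-\lambda D>0$. The map $M\mapsto Q=M(1-\lambda DM)^{-1}$ equals $(M^{-1}-\lambda D)^{-1}$ for invertible $M$. It sends the interval $0\le M\le1$ onto $0\le Q\le Q_0=(1-\lambda D)^{-1}$. By (5),

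$$
m_\infty\le m\le m_0 . \tag{17}
$$

Every real symmetric matrix in this interval occurs. With $\Delta=m-m_\infty$ and $\Delta_0=B^TQ_0B$, one takes $Q=Q_0B\Delta_0^{-1}\Delta\Delta_0^{-1}B^TQ_0$.

For a mirror-symmetric wire, $r_L=r_R=r$. Write $r+t=e^{i\varphi_+}$ and $r-t=-e^{i\varphi_-}$. Then (17) says that the phases range independently over $2\arctan(\theta/2)\le\varphi_+\le\theta$ and $0\le\varphi_-\le\theta$. Since $F=1+(\cos\varphi_+-\cos\varphi_-)/2$, the exact range of the noise of such wires is

$$
\cos^2\frac\theta2\ \le\ \frac P{P_0}\ \le\ \sin^2\frac\theta2+\frac4{4+\theta^2}. \tag{18}
$$

The upper limit exceeds one, whereas the repulsive step of Ref. [4] always has $P\le P_0$.

The transmitted a.c. current obeys a sharp bound that needs no symmetry. By (10), $dX/d\omega\ge0$. The delay matrix [15]

$$
-iS^\dagger \frac{dS}{d\omega}=2(1+iX)^{-1}\frac{dX}{d\omega}(1-iX)^{-1}
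$$

is therefore nonnegative. Its eigenvalues are $d\eta/d\omega$ plus or minus the speed of $V$ on the unit sphere $SU(2)$. As $\gamma$ is the distance of $V$ from the identity, it follows that $\gamma\le\eta$. Together with (14) this gives $\gamma\le\theta/2$, that is,

$$
\frac{J_R}{J_0}\ge\cos\frac{\omega L}{2v},\qquad 0\le\omega\le\frac{\pi v}{L}. \tag{19}
$$

No repulsive interaction can block the a.c. current below $\pi v/L$. For $L=2\,\mu$m and $v=10^5$ m/s this corresponds to 25 GHz.

The bound is attained at all these frequencies by a single wire. Take $U=U_0[\delta(x-y)+\delta(x+y-\tau)]$ with $U_0\to\infty$, which describes a wire folded in half with strong repulsion between its arms. Then $M$ projects onto the functions odd about the midpoint. This gives $\varphi_+=\theta$ and $\varphi_-=0$, so that (19) and the lower limit in (18) both become equalities.

A local interaction cannot reach (19). If $M$ is multiplication by a function with values in $[0,1]$, Eq. (2) couples the waves $(j\pm\mu)/2$ at a rate of at most $\omega/2$. For a solution of unit flux, write their moduli as $\cosh\zeta$ and $\sinh\zeta$. Then $|\zeta'|\le\omega/2$, and so $|t|\ge1/\cosh(\theta/2)$, an estimate of the type given by Visser [16]. Within restrictions i) and ii), a measured amplitude below this value proves that the interaction is nonlocal.

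In summary, the finite-frequency responses of a clean Tomonaga-Luttinger wire with repulsive interaction have been determined completely, for any number of channels and any range of the interaction. They are the causal, unitary and reciprocal scattering matrices with perfect d.c. transmission that obey (6) and (7). Each is realized exactly if infinite repulsion is admitted, and is a limit of responses of bounded smooth interactions. The signals calculated in Ref. [4] form a one-parameter family in this set. For one channel the criterion reduces to (14) and (15), and it leads to the description (16) of the noise spectra and to the sharp bounds (18) and (19). I have not characterized the smaller sets obtained by requiring a local repulsion, a pointwise positive kernel, or an upper bound on the interaction strength.
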